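\documentclass[10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Leg}{Leg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\Fz}{F(\overline{Z},\,z)}
\newcommand{\Fh}{\widehat{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation*}{Notations}

\title{Lines on nilpotent orbit closures via flags of kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

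\begin{document}
\maketitle

\begin{abstract}
Let $Z$ be a nilpotent orbit in the projectivization of a complex semisimple
Lie algebra. Kwon proved that the directions of the lines on $\overline{Z}$
through a point of $Z$ form an integral subvariety of the contact hyperplane.
We derive this theorem from a trace identity and Liouville's theorem, with no
resolution of singularities and no deformation theory. We also give a shorter
proof, free of induction, of Kwon's count of Legendrian components for
square-zero orbits.
\end{abstract}

\emph{Keywords}: nilpotent orbit, contact structure, matrix pencil, flag variety.

\emph{2020 Mathematics Subject Classification}: 17B08, 53D10, 15A22.

\tableofcontents

\section{Introduction}

\begin{notation*}
Varieties are complex and reduced, and may be reducible. The points of $\PP(V)$
are the one-dimensional subspaces of $V$. Local sections and local lifts are
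holomorphic.
\end{notation*}

Let $\gfr$ be a semisimple Lie algebra and $O \subset \gfr$ a nonzero nilpotent
orbit. Then $Z = \PP(O)$ carries a contact structure $D \subset T_{Z}$
\cite{Be98}. Fix $z \in Z$. The subject of this paper is the variety
\[
  \Fz \subset \PP(T_{Z,\,z})
\]
of directions at $z$ of the lines that contain $z$ and lie in the closure
$\overline{Z} \subset \PP(\gfr)$.

\subsection{Motivation}

On a projective contact manifold, the contact lines through a general point
sweep out a Legendrian subvariety, and their directions form a Legendrian
subvariety of the contact hyperplane; see \cite[Proposition~4.1]{Ke01} and
\cite[Proposition~10]{HM98}. These results do not apply directly to
$\overline{Z}$, since a line through $z$ may meet $\overline{Z} \setminus Z$,
where the contact form is not defined.

Kwon \cite{Kw26} showed that $\Fz$ is still integral, though not always
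Legendrian. The proof of integrality in \cite[\S3]{Kw26}, the only one we know
of, has four steps. One passes to the Jacobson--Morozov resolution of
$\overline{Z}$, extends the contact form over it, shows by deformation theory
that strict transforms of lines are free and unbendable, and applies a theorem
of Hwang on unbendable curves \cite[Theorem~1.4]{Hw23}. Our aim is to replace
these steps by a direct computation.

\subsection{Main results}

Both theorems below are due to Kwon; our contribution is their proofs.

\begin{theorem}[{\cite[Theorem~1.1]{Kw26}}] \label{thm:integral}
Let $\gfr$ be semisimple, $Z \subset \PP(\gfr)$ any nilpotent orbit, and
$z \in Z$ any point. Then $\Fz \subset \PP(D_{z})$, and each irreducible
component of $\Fz$ is integral for the contact structure of $\PP(D_{z})$.
\end{theorem}

The contact form at $u \in O$ can be written as $\tr(u\,dg\,g^{-1})$, where $g$
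is \emph{any} frame adapted to the flag
$\ker u \subset \ker u^{2} \subset \cdots$. Along a line $u = v + tw$, this flag
has a limit at every $t \in \PP^{1}$, even where $u$ leaves $O$. So on a
one-parameter family of lines the contact form is polynomial of degree at most
one in $t$, and a look at $t = 0$ shows that it vanishes.

Besides Liouville's theorem, the one result this argument needs is that a
rational map from a smooth surface to a projective variety is regular outside a
finite set. It also yields Kwon's second integrality theorem
(Theorem~\ref{thm:locus}), which has a separate proof in \cite{Kw26}.

Let $\Leg(\overline{Z},\,z)$ be the set of irreducible components of $\Fz$ that
are Legendrian.

\begin{theorem}[{\cite[Theorem~1.2]{Kw26}}] \label{thm:square zero}
Let $\gfr$ be $\mathfrak{sl}_{N}$ ($N \ge 2$), $\mathfrak{so}_{N}$ ($N \ge 5$)
or $\mathfrak{sp}_{N}$ ($N \ge 4$). Let $Z$ have Jordan type $[2^{r},\,1^{m}]$,
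where $r \ge 1$ and $m = N-2r$; thus $r$ is even for $\mathfrak{so}_{N}$ and $m$
is even for $\mathfrak{sp}_{N}$. Then $\Fz$ is empty exactly for
$\mathfrak{sl}_{2}$, for $\mathfrak{so}_{5}$, and for $\mathfrak{sp}_{N}$ with
$r = 1$. In all other cases, $|\Leg(\overline{Z},\,z)|$ is as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c|c}
 & m=0 & m=1 & m=2 & m \ge 3 \\ \hline
\mathfrak{sl}_{N} & 1+\lfloor r/2 \rfloor & 1+r & 1+r & 1+r \\
\mathfrak{so}_{N},\ r/2 \text{ even} & 1+\lfloor r/4 \rfloor & 1 & 1+r/2 & 1 \\
\mathfrak{so}_{N},\ r/2 \text{ odd} & 1+\lfloor r/4 \rfloor & 0 & 1+r/2 & 1 \\
\mathfrak{sp}_{N},\ r \text{ even} & 2+r/2 & - & 2 & 2 \\
\mathfrak{sp}_{N},\ r \text{ odd} & 1+\lfloor r/2 \rfloor & - & 0 & 0
\end{array}
\]
\end{theorem}

For Theorem~\ref{thm:square zero} we start from the block matrices used in
\cite[\S5]{Kw26}. There, a rank condition on a pencil is handled by inductions
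over auxiliary varieties of matrices \cite[Lemmas~5.9 and 5.15]{Kw26}. We
rewrite it as an inclusion of two subspaces, after which it suffices to count
parameters. The results of \cite[\S4]{Kw26} on Springer resolutions are not
treated here.

Several ingredients are borrowed. The regularity of the symplectic or contact
form along the boundary of a resolution is known from \cite{Pa91},
\cite[\S4]{Be98} and \cite[Proposition~3.8]{Kw26}; Lemma~\ref{lemma:trace} is an
elementary substitute for it. Proving isotropy by means of a flag adapted to a
nilpotent operator is familiar from the work of Laumon \cite{La88} and Ginzburg
\cite{Gi01} on the global nilpotent cone. The use of a double zero of a section
of $\mathcal{O}_{\PP^{1}}(1)$ comes from Kebekus \cite[Proposition~4.1]{Ke01},
and the passage from an integral ruled surface to the Levi tensor at its vertex
goes back to Hwang and Mok \cite[Proposition~10]{HM98}. The two subspaces in
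Section~\ref{section:square zero} are the reachable and unobservable subspaces
of linear control theory \cite{Ka63}. None of these results is assumed below.

\subsection{Organization}

Section~\ref{section:prelim} fixes the definitions.
Section~\ref{section:integrality} contains the whole proof of
Theorem~\ref{thm:integral}. Theorem~\ref{thm:square zero} is proved in
Section~\ref{section:square zero}.

\section{Preliminaries} \label{section:prelim}

\subsection{Contact structures}

A subvariety of a contact manifold of dimension $2n+1$ is \emph{integral} if its
smooth locus is tangent to the contact distribution $D$, and \emph{Legendrian}
if in addition it has pure dimension $n$. If $D = \ker \eta$ near $z$, then the
Levi tensor at $z$ is, up to a nonzero scalar, the symplectic form
$d\eta|_{D_{z}}$. It defines a contact structure on $\PP(D_{z})$, whose
hyperplane at $[\xi]$ is given by $\xi^{\perp}/\CC\xi$. Thus a subvariety of
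$\PP(D_{z})$ with affine cone $Y$ is integral if and only if
\begin{equation} \label{eqn:criterion}
  d\eta(\xi,\,\xi') = 0 \quad \text{for every smooth point $\xi \ne 0$ of $Y$
  and every $\xi' \in T_{Y,\,\xi}$.}
\end{equation}

\subsection{Nilpotent orbits}

Through the adjoint representation on $V = \gfr$, we regard $\gfr$ as a
subalgebra of $\mathfrak{gl}(V)$ and the adjoint group $G$ as a subgroup of
$\GL(V)$. The Killing form is then $\tr(xy)$. For $u \in O$ we have
$T_{O,\,u} = [\gfr,\,u]$, and we define a 1-form $\theta$ on $O$ by
\[
  \theta_{u}([x,\,u]) = \tr(ux), \qquad x \in \gfr.
\]
This makes sense, because $[x,\,u] = 0$ implies that $ux$ is nilpotent. The
orbit $O$ is stable under nonzero scalars, and $D$ is by definition the
distribution on $Z$ whose preimage under $O \to Z$ is $\ker\theta$ (cf.\
\cite[Definition~3.4]{Kw26}).

Write $z = [v]$ and put
\[
  \Fh = \{w \in \gfr : v + tw \in \overline{O} \text{ for all } t \in \CC\}.
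\]
Since $\overline{O}$ is a closed cone, $w \in \Fh$ means that
$\CC v + \CC w \subset \overline{O}$. Since $O$ is open in $\overline{O}$, we
have $\Fh \subset T_{O,\,v}$. Under the identification
$T_{Z,\,z} \simeq T_{O,\,v}/\CC v$, we get $\Fz = \PP(\Fh/\CC v)$.

\section{Integrality theorems} \label{section:integrality}

\subsection{The flag of kernels}

Let $P \subset \GL(V)$ be the stabilizer of the flag $(\ker v^{i})_{i \ge 0}$.
Sending $u$ to the flag $(\ker u^{i})_{i \ge 0}$ defines a morphism to a
projective variety,
\[
  \varphi : O \to \GL(V)/P, \qquad hvh^{-1} \mapsto hP \quad (h \in G).
\]

\begin{lemma} \label{lemma:trace}
Let $U$ be a complex manifold, and let $u : U \to O$ and $g : U \to \GL(V)$ be
holomorphic maps with $\varphi(u) = gP$. Then
$u^{*}\theta = \tr(u\,dg\,g^{-1})$.
\end{lemma}

\begin{proof}
Locally $u = hvh^{-1}$ for a holomorphic map $h$ to $G$. Then
$du = [dh\,h^{-1},\,u]$, so $u^{*}\theta = \tr(u\,dh\,h^{-1})$. We have $g = hp$
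for a map $p$ to $P$, and hence
\[
  \tr(u\,dg\,g^{-1}) = \tr(u\,dh\,h^{-1}) + \tr(v\,dp\,p^{-1}).
\]
The last term is zero, since $dp\,p^{-1}$ preserves each $\ker v^{i}$ and $v$
maps $\ker v^{i}$ into $\ker v^{i-1}$.
\end{proof}

\subsection{Families of lines}

\begin{proposition} \label{prop:vanishing}
Let $S$ be a smooth irreducible algebraic curve and $w : S \to \Fh$ a morphism.
Put $u(s,\,t) = v + t\,w(s)$, and let $U = u^{-1}(O)$, a Zariski open
neighborhood of $S \times \{0\}$ in $S \times \CC$. Then $u^{*}\theta = 0$ on
$U$.
\end{proposition}

\begin{proof}
The map $\varphi \circ u$ is a rational map from the smooth surface
$S \times \PP^{1}$ to a projective variety, so it is regular outside a finite
set. It suffices to prove the vanishing on a dense subset of $U$. We may
therefore delete finitely many points of $S$ and assume that $\varphi \circ u$
extends to all of $S \times \PP^{1}$.

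Now replace $S$ by a disc with coordinate $s$, and write
$u^{*}\theta = a\,dt + b\,ds$. Near any point of $S \times \PP^{1}$, the
extended map has a lift $g$ to $\GL(V)$, and Lemma~\ref{lemma:trace} gives
\[
  a = \tr\big((v+tw)\,\partial_{t}g\,g^{-1}\big), \qquad
  b = \tr\big((v+tw)\,\partial_{s}g\,g^{-1}\big).
\]
Hence $a$ and $b$ extend holomorphically to $S \times \CC$. Near
$(s,\,\infty)$, the lift $g$ is holomorphic in $s$ and $1/t$, so $g^{-1}$,
$\partial_{s}g$ and $t^{2}\partial_{t}g$ are bounded. Thus $a \to 0$ and $b/t$
stays bounded as $t \to \infty$. By Liouville's theorem, $a = 0$ and $b$ is a
polynomial of degree at most one in $t$.

On the other hand, $\partial_{t}u = w$ and $\partial_{s}u = tw'$, where
$w' = dw/ds$. So $w$ and $w'$ are tangent to $O$ at $u$ (for $t = 0$ by
continuity), and on $U$ we have
\[
  a = \theta_{u}(w), \qquad b = t\,\theta_{u}(w').
\]
At $t = 0$, the equality $a = 0$ says that $\theta_{v}(w(s)) = 0$ for all $s$.
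Differentiating gives $\theta_{v}(w') = 0$. Thus $b$ has a double zero at
$t = 0$, and so $b = 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
In the setting of Proposition~\ref{prop:vanishing}, we have
$0 = (u^{*}d\theta)(\partial_{t},\,\partial_{s}) = t\,(d\theta)_{u}(w,\,w')$.
Divide by $t$ and let $t \to 0$. Together with $a = 0$, this gives
\begin{equation} \label{eqn:vertex}
  \theta_{v}(w) = 0, \qquad (d\theta)_{v}(w,\,w') = 0.
\end{equation}

Choose a local section $\sigma$ of $O \to Z$ with $\sigma(z) = v$, so that $D$
is the kernel of $\eta = \sigma^{*}\theta$ near $z$. Let $Y \subset T_{Z,\,z}$
be the cone over an irreducible component of $\Fz$. The linear map
$d_{z}\sigma$ sends $Y$ into $\Fh$. For any morphism $\xi : S \to Y$ from a
smooth curve, (\ref{eqn:vertex}) applied to $w = d_{z}\sigma(\xi)$ reads
$\eta(\xi) = 0$ and $d\eta(\xi,\,\xi') = 0$. The first equality shows that
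$Y \subset D_{z}$. The second is (\ref{eqn:criterion}), because every tangent
direction at a smooth point of $Y$ is tangent to a smooth locally closed curve
in $Y$.
\end{proof}

\begin{theorem}[{\cite[Theorem~3.16]{Kw26}}] \label{thm:locus}
If $X$ is an irreducible component of the union of the lines on $\overline{Z}$
through $z$, then $X \cap Z$ is integral in $Z$.
\end{theorem}

\begin{proof}
The preimage of $X \cap Z$ in $O$ lies in $\Fh$. Given a morphism
$y : S \to \Fh \cap O$ from a smooth curve, apply
Proposition~\ref{prop:vanishing} to $w = y - v$ and restrict to $t = 1$. This
gives $y^{*}\theta = 0$.
\end{proof}

\section{Square-zero cases} \label{section:square zero}

We now prove Theorem~\ref{thm:square zero}, letting $\gfr$ act on $\CC^{N}$. Put
$\delta = \frac{1}{2}\dim O$. When $\Fz$ is nonempty, its Legendrian components
are those of dimension $\delta - 2$, and they correspond to the
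$\delta$-dimensional components of $\Fh$.

\subsection{Idea of proof}

Write $\CC^{N} = E \oplus M \oplus E$ with $\dim E = r$ and $\dim M = m$. Put
$\epsilon = 1$ for $\mathfrak{so}_{N}$ and $\epsilon = -1$ for
$\mathfrak{sp}_{N}$. A bilinear form is \emph{$\epsilon$-symmetric} if
$(y,\,x) = \epsilon\,(x,\,y)$; on $\CC^{k}$, such forms make up a space of
dimension $k(k+\epsilon)/2$. In these two cases, fix a nondegenerate
$(-\epsilon)$-symmetric form on $E$ and a nondegenerate $\epsilon$-symmetric
form on $M$, and define $\gfr$ by the form
\[
  \langle (e,\,\mu,\,f),\,(e',\,\mu',\,f') \rangle
  = (e,\,f') + (\mu,\,\mu') - (f,\,e').
\]
The Jordan type determines $O$ up to an automorphism of $\gfr$
\cite[Ch.~5]{CM93}, so in all three cases we may take
$v(e,\,\mu,\,f) = (f,\,0,\,0)$. The space
$[\mathfrak{sl}_{N},\,v] = [\mathfrak{gl}_{N},\,v]$ consists of all block
matrices
\[
  w = \begin{pmatrix} A & B & C \\ 0 & 0 & B' \\ 0 & 0 & -A \end{pmatrix}.
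\]
Since $\gfr$ has a $\gfr$-stable complement in $\mathfrak{gl}_{N}$, we have
$[\gfr,\,v] = \gfr \cap [\mathfrak{gl}_{N},\,v]$. For $\mathfrak{so}_{N}$ and
$\mathfrak{sp}_{N}$, the condition $w \in \gfr$ says that $A$ and $C$ are
self-adjoint and that $(B\mu,\,f) = -(\mu,\,B'f)$. Hence
\[
  \delta = r^{2} + rm \quad (\mathfrak{sl}_{N}), \qquad
  \delta = \frac{r(r-\epsilon)}{2} + \frac{rm}{2} \quad
  (\mathfrak{so}_{N},\ \mathfrak{sp}_{N}).
\]
To $w \in [\gfr,\,v]$ we attach two $C$-stable subspaces of $E$:
\[
  I(w) = \sum_{i \ge 0} C^{i}(\im A + \im B), \qquad
  K(w) = \bigcap_{i \ge 0} \big(\ker AC^{i} \cap \ker B'C^{i}\big).
\]

\begin{lemma} \label{lemma:equations}
An element $w \in [\gfr,\,v]$ lies in $\Fh$ if and only if $I(w) \subset K(w)$
and
\begin{equation} \label{eqn:commutator}
  CA - AC = BB'.
\end{equation}
\end{lemma}

\begin{proof}
If $w \in \Fh$, then $(v+tw)^{2} = 0$ and $\rank(v+tw) \le r$ for all $t$.
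Conversely, these conditions force $v+tw$ to have the Jordan type of $v$ for $t$
in a cofinite, hence connected, set containing $0$. Since $O$ is a connected
component of the set of elements of $\gfr$ of this type, they imply $w \in \Fh$.

The rank condition can be tested for small $t$, where the block $1+tC$ is
invertible. It then says that the Schur complement of this block vanishes:
\[
  \begin{pmatrix} B' \\ -A \end{pmatrix} (1+tC)^{-1}
  \begin{pmatrix} A & B \end{pmatrix} = 0.
\]
Expanding in $t$, we see that this is the inclusion $I(w) \subset K(w)$. Since
$vw + wv = 0$, the other condition is $w^{2} = 0$. It consists of
(\ref{eqn:commutator}) and the equations $A^{2} = 0$, $AB = 0$, $B'A = 0$, and
these three follow from the inclusion.
\end{proof}

Consider the triples $(I,\,K,\,w)$ in which $w \in [\gfr,\,v]$ satisfies
(\ref{eqn:commutator}) and $I$, $K$ are $C$-stable subspaces of $E$ with
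\[
  \im A + \im B \subset I \subset K \subset \ker A \cap \ker B'.
\]
For $\mathfrak{so}_{N}$ and $\mathfrak{sp}_{N}$ we have $K(w) = I(w)^{\perp}$,
and there we also require $K = I^{\perp}$. Fixing $\dim I$, $\dim K$ and
$\rank A$ divides the triples into finitely many varieties $\Sigma$. On each of
them $I(w) \subset I \subset K \subset K(w)$, and the equalities $I(w) = I$,
$K(w) = K$ define an open subset $\Sigma^{\circ}$.

By Lemma~\ref{lemma:equations}, the morphism
$\bigsqcup \Sigma^{\circ} \to \Fh$ is bijective. We shall see that
$\dim \Sigma^{\circ} \le \delta$ always, so it suffices to count the
$\delta$-dimensional components of the varieties $\Sigma^{\circ}$. The advantage
is that, once $I$ and $K$ are fixed, all conditions on $C$ are affine-linear.

\subsection{\texorpdfstring{$\mathfrak{sl}_{N}$}{slN}}

Put $k = \dim I$ and $l = \codim K$, so that $k + l \le r$. The data
$(I,\,K,\,A)$ occurring in $\Sigma$ form one $\GL(E)$-orbit. Fix a point of this
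orbit. Then $A$, $B$ and $B'$ amount to maps $a : E/K \to I$, $b : M \to I$ and
$b' : E/K \to M$. An endomorphism $C$ preserving $I$ and $K$ induces an
arbitrary pair of endomorphisms $c_{1}$ of $I$ and $c_{2}$ of $E/K$, and
(\ref{eqn:commutator}) becomes
\[
  c_{1}a - ac_{2} = bb'.
\]
The left side runs over all maps sending $\ker a$ into $\im a$. So $(b,\,b')$
runs over the variety $Y$ of pairs for which the composition
$\ker a \to M \to \coker a$ is zero. For each such pair, $C$ runs over a
translate of the Lie algebra of the stabilizer of $(I,\,K,\,A)$ in $\GL(E)$.
Adding the dimensions of the orbit and of the stabilizer, we obtain
\[
  \dim \Sigma = r^{2} + \dim Y \le r^{2} + m(k+l) \le \delta.
\]
If $\dim \Sigma = \delta$, then $Y$ is the space of all pairs $(b,\,b')$, and
$\Sigma$ is irreducible.

\begin{itemize}
\item Let $m = 0$. Then $\dim \Sigma = \delta$ always. Since $CA = AC$, we have
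$I(w) = \im A$ and $K(w) = \ker A$. So $\Sigma^{\circ}$ is nonempty exactly when
$k = l = \rank A$, which gives $1 + \lfloor r/2 \rfloor$ components.

\item Let $m > 0$. Then $\dim \Sigma = \delta$ exactly when $k + l = r$ and $a$
is injective or surjective. In this case $\Sigma^{\circ}$ is nonempty. Indeed,
if $a$ is injective, take $b' = 0$ and $c_{2} = 0$, let $c_{1}$ be zero on
$\im a$ and a single Jordan block on a complement, and let $\im b$ contain a
cyclic vector of that block. The surjective case is dual. This gives $1 + r$
components.
\end{itemize}

In particular $\dim \Fh = \delta = r(N-r)$, so $\Fz$ is empty exactly when
$N = 2$.

\subsection{\texorpdfstring{$\mathfrak{so}_{N}$ and $\mathfrak{sp}_{N}$}{soN and spN}}

Here $I$ is isotropic, of dimension $k \le r/2$. Put $W = E/I^{\perp}$. Then $A$
amounts to a $(-\epsilon)$-symmetric form $a(x,\,y) = (Ax,\,y)$ on $W$. Let $R$
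be its radical and $\rho = \dim R$; if $\epsilon = 1$, then $k - \rho$ is even.
The pair $(B,\,B')$ amounts to a map $b' : W \to M$.

A self-adjoint $C$ preserves $I$ exactly when the form $(Cx,\,y)$ vanishes on
$I \times I^{\perp}$. The pairing that this form induces on $I \times W$ is
arbitrary, and hence so is the endomorphism $c$ of $W$ induced by $C$. Equation
(\ref{eqn:commutator}) becomes
\begin{equation} \label{eqn:forms}
  a(cx,\,y) - a(x,\,cy) = (b'x,\,b'y), \qquad x,\,y \in W.
\end{equation}
A point of $\Sigma$ lies in $\Sigma^{\circ}$ exactly when $R \cap \ker b'$
contains no nonzero $c$-stable subspace.

The left side of (\ref{eqn:forms}) is $\beta(x,\,y) + \epsilon\beta(y,\,x)$,
where $\beta(x,\,y) = a(cx,\,y)$ is an arbitrary form vanishing on $W \times R$.
It therefore runs over all $\epsilon$-symmetric forms vanishing on $R \times R$.
So (\ref{eqn:forms}) is solvable exactly for $b'$ in
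\[
  Y = \{b' \in \Hom(W,\,M) : b'(R) \text{ is isotropic}\}.
\]
Choosing $I$, $a$, $b'$ and $C$ in turn, we find the following numbers of
parameters:
\begin{align*}
  I &: \quad k(r-k) - \tfrac{k(k-\epsilon)}{2}, \\
  a &: \quad \tfrac{k(k-\epsilon)}{2} - \tfrac{\rho(\rho-\epsilon)}{2}, \\
  b' &: \quad km - \codim Y, \\
  C &: \quad \Big(\tfrac{r(r-\epsilon)}{2} - \tfrac{k(k-\epsilon)}{2}
        - k(r-2k)\Big)
        - \Big(\tfrac{k(k+\epsilon)}{2} - \tfrac{\rho(\rho+\epsilon)}{2}\Big).
\end{align*}
Their sum is
\begin{equation} \label{eqn:dimension}
  \dim \Sigma = \delta - m(r/2 - k) + \epsilon\rho - \codim Y.
\end{equation}

\begin{itemize}
\item Let $\rho = 0$. Then $\codim Y = 0$ and $\Sigma^{\circ} = \Sigma$. We have
$\dim \Sigma \le \delta$, with equality exactly when $m = 0$ or $k = r/2$.
Moreover, $\Sigma$ is a homogeneous bundle with irreducible fibers over the
Grassmannian of isotropic $k$-planes in $E$. So it has two components if
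$\epsilon = -1$ and $k = r/2$, and one otherwise.

\item Let $\rho > 0$ and $\epsilon = -1$. Then $\dim \Sigma < \delta$.

\item Let $\rho > 0$ and $\epsilon = 1$. Subdivide $Y$ and $\Sigma$ into pieces
$Y_{j}$ and $\Sigma_{j}$ according to $j = \dim b'(R) \le \min(\rho,\,m/2)$.
Formula (\ref{eqn:dimension}) holds for each piece. If $j = 0$, then
(\ref{eqn:forms}) with $x \in R$ gives $cR \subset R$, so $\Sigma_{0}$ misses
$\Sigma^{\circ}$. For $j \ge 1$, the rank of $b'|_{R}$ and the isotropy of its
image give
\[
  \codim Y_{j} = (\rho-j)(m-j) + \tfrac{j(j+1)}{2}
  = \rho + (\rho-j)(m-j-1) + \tfrac{j(j-1)}{2} \ge \rho.
\]
Hence $\dim \Sigma_{j} \le \delta$, with equality exactly when $k = r/2$,
$j = 1$, and either $m = 2$, or $m \ge 3$ and $\rho = 1$.

The line $b'(R)$ makes $\Sigma_{1}$ a homogeneous bundle over the quadric of
isotropic lines in $M$. Its fibers are irreducible, since the pairs $(I,\,A)$
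form one $\Sp(E)$-orbit and, for a given line, $b'$ and then $C$ vary in open
subsets of affine spaces. So $\Sigma_{1}$ has two components if $m = 2$, and one
if $m \ge 3$.

Each component meets $\Sigma^{\circ}$. Indeed, let $c$ be a single nilpotent
Jordan block on $R$ and zero on a complement. Put $b'x = \lambda(x)\mu$, where
$\mu \ne 0$ is any isotropic vector and $\lambda$ is a linear form that is
nonzero on the line $\ker(c|_{R})$. Both sides of (\ref{eqn:forms}) vanish, and
every nonzero $c$-stable subspace of $R$ contains that line.
\end{itemize}

We now count. For $\mathfrak{sp}_{N}$, only $\rho = 0$ contributes. The value
$k = r/2$ gives two components when $r$ is even, and each $k < r/2$ gives one
when $m = 0$. These are the last two rows of the table. For $\mathfrak{so}_{N}$,
recall that $k \equiv \rho \pmod 2$.
\begin{itemize}
\item If $m = 0$, then $\rho = 0$ and $k \le r/2$ is even. This gives
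$1 + \lfloor r/4 \rfloor$ components.
\item If $m = 1$, then $\rho = 0$ and $k = r/2$. This gives one component if
$r/2$ is even, and none otherwise.
\item If $m = 2$, then $k = r/2$ and $\rho = k,\,k-2,\,\dots$. Each positive
$\rho$ gives two components and $\rho = 0$ gives one, for a total of $1 + r/2$.
\item If $m \ge 3$, then $k = r/2$ and parity determines
$\rho \in \{0,\,1\}$. This gives one component.
\end{itemize}

It remains to decide when $\Fz$ is empty, that is, when $\dim \Fh = 1$. The
elements with $A = 0$ and $B = 0$ form a subspace of $\Fh$ of dimension
$r(r-\epsilon)/2$, which exceeds $1$ unless $(\epsilon,\,r)$ is $(-1,\,1)$ or
$(1,\,2)$. In the first case $k = 0$, so this subspace is all of $\Fh$. In the
second case $\delta = N-3$, and the count above shows that $\dim \Fh < 2$ for
$N = 5$ and $\dim \Fh = N-3$ for $N \ge 6$. This completes the proof of
Theorem~\ref{thm:square zero}. \qed

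\begin{remark}
The action of the isotropy group on $\Leg(\overline{Z},\,z)$, determined in
\cite[Corollaries~5.8 and 5.14]{Kw26}, can also be read off. The centralizers of
$v$ in $\GL_{N}$, $\SO_{N}$ and $\Sp_{N}$ have reductive parts
$\GL(E) \times \GL(M)$, $\Sp(E) \times \SO(M)$ and $\mathrm{O}(E) \times \Sp(M)$
\cite[\S6.1]{CM93}, and $v$ is rescaled by a one-parameter subgroup. So only
$\mathrm{O}(E)$ can permute the components. It exchanges the two components with
$k = r/2$ for $\mathfrak{sp}_{N}$ and fixes the others.
\end{remark}

\end{document}
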